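\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}[1]{\textnormal{supp}(#1)}
\newcommand{\wt}[1]{\textnormal{wt}(#1)}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Small weight code words of the code of points and hyperplanes in PG($n,q$) come from generalised Hermitian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_{n-1}(n,q)$ be the $p$-ary code spanned by the hyperplanes of PG($n,q$), $q=p^h$. Adriaensen, Denaux, Storme and Weiner described its code words up to weight roughly $4q^{n-1}$, and for $q$ not prime this was later extended to weight of order $q^{n-1/2}$. We reach weight $\gamma q^n/h^6$, where $\gamma>0$ is an absolute constant. We prove that the support of a code word $c$ in this range is covered by generalised Hermitian varieties over subfields of $\FF_q$, of total degree about $\wt{c}/q^{n-1}$. If moreover $\wt{c}\leq q^n/(p+24)$, then $c$ is a linear combination of such varieties, and this second bound is asymptotically sharp for large $p$. The main step is a classification of the Frobenius nonclassical hypersurfaces of degree at most $\gamma q/h^6$, with arbitrary singularities.
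\end{abstract}

\section{Preliminaries}

Let $n\geq2$ and $q=p^h$, with $p$ prime, and put $\theta_m=(q^{m+1}-1)/(q-1)$. We identify a point set of PG($n,q$) with its incidence vector over $\FF_p$. The code $C_{n-1}(n,q)$ is the span of the hyperplanes. The \emph{support} $\supp{c}$ of a code word $c$ is the set of points where $c$ is non-zero, and its size is the \emph{weight} $\wt{c}$.

Unless stated otherwise, polynomials have coefficients in the algebraic closure $\KK$ of $\FF_q$. The points of PG($n,q$) are called \emph{rational}. Powers of vectors are taken coordinatewise. All constants in $O(\cdot)$ are absolute.

\begin{definition}
Let $q=r^m$, with $r$ a power of $p$. A \emph{generalised Hermitian form} is a polynomial
\[
N(X)=T\big(X,X^r,\dots,X^{r^{m-1}}\big),
\]
where $T$ is a non-zero $m$-linear form, such that $N(x)\in\FF_r$ for all $x\in\FF_q^{n+1}$. Its rational zeros form a \emph{generalised Hermitian variety} of \emph{degree} $\deg N=\frac{q-1}{r-1}$.
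\end{definition}

For $m=1$ these varieties are the hyperplanes. For $m=2$ they are the Hermitian varieties, possibly degenerate.

\begin{definition}
An irreducible form $Q\in\KK[X_0,\dots,X_n]$ is \emph{Frobenius nonclassical} if it divides $\sum_iX_i^q\,\partial Q/\partial X_i$.
\end{definition}

\section{Known results}

\subsection{Results in general dimension}

\begin{theorem}[{\cite{dgm}, \cite[Chapter 5]{assmuskey}}]\label{DGM}
\leavevmode
\begin{enumerate}
\item An $\FF_p$-valued function on the rational points lies in $C_{n-1}(n,q)$ if and only if it is the sum of a constant and a form of degree $q-1$. The minimum weight of this code is $\theta_{n-1}$.
\item A form of degree at most $q-1+b$, $0\leq b<q-1$, that is non-zero at some rational point is non-zero at $(q-b)q^{n-2}$ or more rational points.
\end{enumerate}
\end{theorem}

In particular, a generalised Hermitian variety is a code word, since its incidence vector is $1-N^{r-1}$. For Hermitian varieties this was observed by Key \cite{key}.

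Polverino and Zullo \cite{polverino} determined the code words of weight at most $2q^{n-1}$. Adriaensen, Denaux, Storme and Weiner almost doubled this range.

\begin{theorem}[\cite{adsw}]\label{ADSW}
For all sufficiently large $q$, every code word of weight at most $(4q-\sqrt{8q}-\frac{33}{2})q^{n-2}$ is a linear combination of hyperplanes through a common $(n-3)$-space.
\end{theorem}

They also give explicit smaller bounds for the remaining values of $q$. For $q$ not prime, the range was extended by Bartoli and Denaux \cite{bartoli}, and then by Adriaensen and Denaux.

\begin{theorem}[\cite{ad}]\label{AD}
Let $q\geq32$ and $h\geq2$. Put $\Delta_q=\frac12\sqrt q-\frac72$ if $h=2$, and $\Delta_q=\lfloor\sqrt q-\frac32\rfloor$ otherwise. A code word $c$ with $\wt{c}\leq\Delta_q\theta_{n-1}$ is a linear combination of $\lceil\wt{c}/\theta_{n-1}\rceil$ hyperplanes.
\end{theorem}

If $q$ is a square, the Hermitian varieties show that hyperplanes alone cannot take us much further.

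\subsection{Results in the plane}

Theorems \ref{ADSW} and \ref{AD} rest on the planar results of Sz\H onyi and Weiner \cite{szonyi}, which reach weight of order $q\sqrt q$. For $q$ prime there are \emph{odd} code words, which are covered by few lines without being a combination of few lines. These are studied in \cite{asw,covers}.

Frobenius nonclassical curves go back to St\"ohr and Voloch \cite{sv} and to Hefez and Voloch \cite{hv}. The lower bound $\sqrt q+1$ on the degree of the non-linear ones, and its analogue for hypersurfaces, are treated in \cite{bh,adl}. For curves with separated variables, the appearance of subfields is explained by the classification of minimal value set polynomials by Borges and Reis \cite{br}.

\subsection{Algebraic tools}

\begin{lemma}[{\cite{dkss}}]\label{SZ}
The multiplicities of a non-zero form of degree $d$ at the points of PG($n-1,q$) add up to at most $dq^{n-1}/(q-1)$.
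\end{lemma}

We apply this to determinants, which vanish at a point to an order at least the corank of the matrix.

\begin{lemma}[{\cite[Section 12.1]{hs}}]\label{Conductor}
If $W$ is an irreducible form, then each partial derivative of $W$ multiplies the integral closure of $\KK[X]/(W)$ into $\KK[X]/(W)$.
\end{lemma}

\begin{lemma}[\cite{chardin}]\label{Chardin}
The Hilbert function of a geometrically reduced projective scheme of pure dimension $2$ and degree $\delta$ is at most $\delta\binom{d+2}{2}$ in degree $d$.
\end{lemma}

\section{The main theorem}

Let $\gamma>0$ be a sufficiently small absolute constant, and define
\[
B_{n,q}=\frac{\gamma}{h^6}\,q^n .
\]
Note that $B_{n,q}\geq\gamma q^n/(\log_2q)^6$. For bounded $h$, it is a positive proportion of the length of the code.

\subsection{Statement}

\begin{theorem}\label{Main}
Let $c\in C_{n-1}(n,q)$ with $0<\wt{c}\leq B_{n,q}$, and put $w=\wt{c}/\theta_{n-1}$.
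\begin{enumerate}
\item The support of $c$ is covered by generalised Hermitian varieties whose degrees add up to at most $\big(1+O(h^5w/q)\big)w$.
\item If also $\wt{c}\leq q^n/(p+24)$, then $c$ is a linear combination of generalised Hermitian varieties whose degrees add up to at most $\big(1+O(h^5w/q)\big)w$.
\end{enumerate}
\end{theorem}

A variety of degree $d$ has at most $d\theta_{n-1}$ points, so the total degree can never be less than $w$. All subfields may contribute at once. For instance, if $q=p^6$ with $p$ large, part 2 describes the code words up to weight about $q^{n-1/6}$ by means of hyperplanes, Hermitian varieties, and trilinear forms over $\FF_{p^2}$.

We deduce Theorem \ref{Main} from the following result.

\begin{theorem}\label{Geometric}
Every Frobenius nonclassical form of degree $e\leq\gamma q/h^6$ divides a generalised Hermitian form of degree at most $\big(1+O(h^5e/q)\big)e$.
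\end{theorem}

The extra hypothesis in part 2 of Theorem \ref{Main} is needed because of odd code words; compare \cite{asw}.

\begin{example}
The forms $g(X_0,X_1)$ that have degree $p-2$ in $(X_0,X_1)$ and degree $p-1$ in each $(X_0^{p^i},X_1^{p^i})$, $0<i<h$, make up a space of dimension $q-q/p$. Hence some $g\neq0$ is non-zero at no more than $q/p+2$ points of PG($1,q$). By Theorem \ref{DGM}, $c=\mathrm{Tr}_{\FF_q/\FF_p}(X_2g)$ is a code word, and $\wt{c}<q^n/p+2q^{n-1}$.

On a suitable hyperplane, with the space $X_0=X_1=0$ removed, $c$ takes every value equally often. A combination of varieties of total degree $D$ is constant on all but $D\theta_{n-2}$ points of this hyperplane. So any such expression for $c$ has $D\geq(1-\frac1p)(q-1)$, whereas $w<q/p+2$.
\end{example}

We have not computed $\gamma$, so the known results are not superseded for small $q$. We do not know whether the factor $h^6$ can be removed.

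\subsection{The proof}

The idea behind Theorem \ref{Geometric} is to treat some of the powers $X^{p^i}$ as independent variables, and to add more of them until the hypersurface has a multilinear equation. Osculating forms and their orders are used in the spirit of \cite{sv,hv}. Lemma \ref{Wide} is modelled on Halphen's principle that a space curve of large genus lies on a surface of small degree. Lemma \ref{Sharp} is a counting version of the Hodge index inequality.

\subsubsection{From code words to hypersurfaces}

\begin{lemma}\label{Count}
Let $Q$ be an irreducible form of degree $e\leq q-2$.
\begin{enumerate}
\item A form of degree $d$ that is not divisible by $Q$ vanishes at no more than $edq^{n-1}/(q-1)$ rational zeros of $Q$.
\item If $Q$ is Frobenius nonclassical, it has at least $e\theta_{n-1}-4e^2q^{n-2}$ rational zeros, and it divides every form of degree at most $q-5e$ that vanishes at all of them.
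\end{enumerate}
\end{lemma}
\begin{proof}
Choose rational coordinates $(t,u)$, with $u=(u_1,\dots,u_n)$, such that $Q(1,0)\neq0$ and $\partial_tQ\neq0$. Part 1 is Lemma \ref{SZ} applied to the resultant with respect to $t$.

For part 2, let $x$ be a simple zero of $Q$ on a rational line. Then $x^q$ lies both on this line and on the tangent hyperplane at $x$, so $x$ is rational. On the line through $(1,0)$ given by $u$, the multiplicities of the other zeros add up to at most twice the order of $\mathrm{Res}_t(Q,\partial_tQ)$ at $u$. Lemma \ref{SZ} gives the count, and part 1 gives the last claim.
\end{proof}

The next lemma is related to the resultant method of \cite{szonyi}.

\begin{lemma}\label{Cover}
Let $\delta>0$ be a small absolute constant and $q\geq1/\delta$. Let $G$ be a form with $q\leq\deg G\leq(1+\delta)q$, and let $S$ be the set of rational points where $G\neq0$. If $0<|S|=w\theta_{n-1}$ with $w\leq\delta q$, then a non-zero form of degree at most $3w$ vanishes on $S$.
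\end{lemma}
\begin{proof}
Put $L=\lfloor q/32\rfloor$ and call a line \emph{long} if it has more than $2L$ points in $S$. The number of points of $S$ on a random line has mean and variance $O(w)$. By Chebyshev's inequality, a proportion $O(\delta/q)$ of the lines is long. So we can choose coordinates $(t,u)$ such that $(1,0)\notin S$ and the long lines through $(1,0)$ contain $O(\delta q^{n-1})$ points in total. Let $n_u$ be the number of points of $S$ on the line given by $u$. Its average is $w$.

For $j\leq4L$, the sum $s_j(u)=\sum_{t\in\FF_q}G(t,u)t^j$ is a form of degree $\deg G-q+1+j$. Let $d$ be the rank of $(s_{i+j})_{i,j<2L}$ over $\KK(u)$. At a rational $u$ the rank is at most $n_u$. Lemma \ref{SZ}, applied to a non-zero $d\times d$ minor, gives $d-w\leq d(\delta q+1+4L)/(q-1)$. Hence $d\leq\frac65w$.

Say that $\sum_iq_i(u)t^i$ is \emph{valid at} $j$ if $\sum_iq_is_{i+j}=0$. Some non-zero $Q_*$ of $t$-degree at most $d$ is valid at all $j<2L$. Let $Q\neq0$ have the least $t$-degree $d_0$ among the polynomials valid at all $j<L$. We take $Q$ homogeneous, with coprime coefficients $q_i$. The sequence $\sum_iq_is_{i+j}$ starts with $L$ zeros and satisfies the recurrence given by $Q_*$ for $j<2L-d_0$. So $Q$ is valid at all $j<2L$ as well.

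Therefore the kernel of $(s_{i+j})_{j<L,\,i<L+d_0}$ has the basis $Q,tQ,\dots,t^{L-1}Q$. The Pl\"ucker coordinates of this basis are coprime, and one of them is $q_{d_0}^L$. They are proportional to the complementary minors of $d_0$ independent rows. Thus $q_{d_0}^L$ divides a non-zero minor of degree at most $d_0(\delta q+1+d_0+L)$. It follows that $\deg Q=d_0+\deg q_{d_0}\leq\frac52d_0\leq3w$.

By Vandermonde's determinant, $GQ$ vanishes at the rational points of every line through $(1,0)$ that is not long. By Theorem \ref{DGM}(2), it vanishes at all rational points.
\end{proof}

\begin{proposition}\label{Reduction}
Let $c$ and $w$ be as in Theorem \ref{Main}, and let $Q\neq0$ be a form of least degree $e$ vanishing on $\supp{c}$. Then $Q$ is a product of distinct Frobenius nonclassical forms, $e\leq3w$ and $e(1-6e/q)\leq w$. Moreover, there is a vector $A$ of forms of degree $e-1$ such that
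\begin{equation}\label{Residue}
c\,\nabla Q=-A\quad\text{at every rational zero of }Q.
\end{equation}
\end{proposition}
\begin{proof}
As $w\geq1$, we have $q\geq1/\gamma$. Write $c=\lambda+F$ as in Theorem \ref{DGM}. If $\alpha_0,\dots,\alpha_n\in\KK$ are independent over $\FF_q$, then $G=\lambda\sum\alpha_iX_i^q+F\sum\alpha_iX_i$ is a form of degree $q$ with the same support as $c$. So $e\leq3w$ by Lemma \ref{Cover}.

Write $Q=\prod Q_j$, with distinct irreducible factors of degrees $e_j$. The support $S_j$ of $GQ/Q_j$ consists of the points of $\supp{c}$ that lie only on $Q_j$. By Lemma \ref{Cover} and the minimality of $e$, we have $|S_j|\geq e_j\theta_{n-1}/3$. By Lemma \ref{Count}(1), $Q_j$ divides every form of degree at most $q/4$ vanishing on $S_j$.

The polynomial $Q(\lambda+F)$ vanishes on $\FF_q^{n+1}$. Dividing by the $X_i^q-X_i$ and comparing homogeneous parts, we find forms $A_i$ of degree $e-1$ with
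\begin{equation}\label{Syzygy}
QF=\sum A_iX_i^q,\qquad\lambda Q=-\sum A_iX_i .
\end{equation}
Differentiating the sum of these identities gives \eqref{Residue}. So $A$ and $\nabla Q_j$ are proportional on $S_j$, and hence modulo $Q_j$. If $Q_j$ divided $A$, then $\nabla Q_j$ would vanish on $S_j$, hence identically, which is impossible. Now \eqref{Syzygy} shows that $Q_j$ is Frobenius nonclassical.

By \eqref{Residue}, a rational zero of $Q_j$ with $A\neq0$ lies in $S_j$. Lemma \ref{Count} therefore gives $|S_j|\geq e_j\theta_{n-1}-6ee_jq^{n-2}$. Summing over $j$ yields $e(1-6e/q)\leq w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Theorem \ref{Geometric}]
We may assume that Theorem \ref{Geometric} holds with $3\gamma$ in place of $\gamma$. Then each $Q_j$ divides a generalised Hermitian form $N_j$ of degree $\big(1+O(h^5w/q)\big)e_j$. This proves part 1.

In part 2, we have $q/e\geq q/w-18\geq p+6$. For each $j$, choose $i$ with $Q_j\nmid\partial_iQ$. By \eqref{Residue}, the form $\prod_{\alpha\in\FF_p}(A_i+\alpha\,\partial_iQ)$ vanishes at all rational zeros of $Q_j$. By Lemma \ref{Count}(2), $Q_j$ divides one of its factors. Hence $c$ takes a constant value $\alpha_j$ at the rational zeros of $Q_j$ where $\partial_iQ\neq0$. These points lie on no other factor of $Q$.

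Let $V_j$ be the variety of $N_j$. The code word $c-\sum\alpha_jV_j$ is supported on the sets $Q_j=\partial_iQ=0$ and on the zeros of the forms $N_j/Q_j$. Its weight is therefore $O(h^5w/q)\wt{c}\leq\frac12\wt{c}$. Iterating proves part 2.
\end{proof}

\begin{remark}
For large $q$, this recovers Theorem \ref{ADSW} with the bound $\wt{c}<(4q-96)q^{n-2}$. Indeed, then $e\leq3$, so $Q$ is a product of rational linear forms. If $Q=X_0X_1X_2$, then $A$ involves only these variables. If $Q$ is a form in $X_0,X_1$, then $A_i=0$ for $i\geq2$, and by \eqref{Syzygy} the vector $A$ involves at most one further linear form. In both cases $F$ is a form in three variables.
\end{remark}

\subsubsection{Relations}

From now on, $Q$ is a Frobenius nonclassical form of degree $e\leq\gamma q/h^6$. If $e=1$, then $Q$ defines a rational hyperplane, so let $e\geq2$. Put $\kappa=\kappa_0/h^2$. Here $\kappa_0$ is a small absolute constant, and $\gamma$ is small in terms of $\kappa_0$. The constants in $O(\cdot)$ depend on neither.

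Let $I$ be a non-empty subset of $\mathbb Z/h\mathbb Z$. For $i\in I$, let $i^+$ be the next element of $I$ in the cyclic order. The \emph{width} of $i$ is $a_i=p^{i^+-i}$, where $0<i^+-i\leq h$. An \emph{$I$-form} $G$ is a polynomial in \emph{blocks} $X_i=(X_{i,0},\dots,X_{i,n})$, $i\in I$, which is homogeneous in each block. It is an \emph{$I$-relation} if it vanishes at $(x^{p^i})_{i\in I}$ for every rational zero $x$ of $Q$.

For $\emptyset\neq J\subseteq I$, the \emph{contraction} $G_{|J}$ is obtained by substituting $X_{j+m}=X_j^{p^m}$, where $j$ is the last element of $J$ preceding $j+m$. Contractions of relations are relations. Put
\[
\eps(G)=\max_{i\in I}\frac{\deg_{X_i}G}{a_i},\qquad\|G\|=\max_{i\in I}\frac{\deg G_{|\{i\}}}{q},
\]
where the last degree is the formal one. Then $\eps(G)\leq\|G\|\leq2\eps(G)$ and $\|G_{|J}\|\leq\|G\|$.

We write $\nabla_i$ for the gradient in block $i$, and denote partial derivatives by subscripts. The \emph{graph} of an irreducible $I$-form $W$ has vertex set $I$. Two blocks $i\neq j$ are adjacent if, at the generic point of $W=0$, both gradients are non-zero and the mixed Hessian is non-zero on $\ker\nabla_iW\times\ker\nabla_jW$. This is an analogue of the Levi form of a real hypersurface. Equivalently, one of the \emph{edge minors}
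\[
W_{w'}\,\xi W_w-W_w\,\xi W_{w'},\qquad\xi=W_{c'}\partial_c-W_c\partial_{c'},
\]
with $c,c'$ in block $i$ and $w,w'$ in block $j$, is not divisible by $W$. Adjacency can be tested in any affine coordinates on the blocks.

\begin{definition}
An irreducible $I$-relation $W$ with $\eps(W)\leq\kappa^2/20$ is \emph{forced} if it divides every $I$-relation $G$ with $\|G\|\leq\kappa$. It is \emph{good} if it is forced and its graph is connected.
\end{definition}

By Lemma \ref{Count}, $Q$ is a good $\{0\}$-relation. Raising all coefficients to the $p$-th power turns a good $I$-relation into a good $(I+1)$-relation.

\begin{lemma}\label{Persist}
Let $W$ be a good $I$-relation and $R$ a forced $I'$-relation, with $I\subseteq I'$. If $\nabla_iR\neq0$ for one $i\in I$, then this holds for all $i\in I$, and every edge of $W$ is an edge of $R$.
\end{lemma}
\begin{proof}
Write $R_{|I}=WU$. Contraction commutes with $\nabla_i$ for $i\in I$. If $W$ divided $U$, the entries of $\nabla_iR$ would be relations, hence divisible by $R$, hence zero. So $W\nmid U$. On $W=0$, the gradients of $R_{|I}$, and its mixed Hessians restricted to their kernels, are $U$ times those of $W$.
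\end{proof}

\subsubsection{The osculating multilinear form}

Fix a good $I$-relation $W$. Put $s=|I|\leq h$, $\eps=\eps(W)$ and $k_i=\deg_{X_i}W$. Let $K$ be the function field of $W=0$, and let $(x_i)_{i\in I}$ be its generic point, with $x_{i,0}=1$. In each affine block we use general linear coordinates $T_u$, with values $t_u\in K$. If $u$ is a variable of block $i$, we write $k_u=k_i$ and $a_u=a_i$. Then $W$ has degree $k_u$ in $T_u$, and $W_u(t)\neq0$. So omitting any one $t_u$ leaves a separating transcendence basis of $K$.

Let $r$ be a power of $p$. For a non-empty set $U$ of variables, put $K_U=K^r(t_w:w\notin U)$. For any $u\in U$,
\begin{equation}\label{Basis}
\text{the monomials in }(t_w)_{w\in U\setminus\{u\}}\text{ with exponents}<r\text{ are a basis of }K/K_U .
\end{equation}
We write $K_i$ and $K_{ij}$ if $U$ consists of block $i$, or of blocks $i$ and $j$. Block $i$ is \emph{$r$-flat} if its variables satisfy a non-trivial equation of degree one over $K_i$. A polynomial is \emph{multi-affine} if it has degree at most one in each variable, and \emph{multilinear} if it has degree at most one in each block.

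\begin{lemma}\label{Flat}
Let $\nu=\lceil4/\kappa\rceil$, and let $r_0$ be the least power of $p$ with $r_0\geq\nu$. Then every block is $r_0$-flat.
\end{lemma}
\begin{proof}
First consider $Q$ itself, in rational affine coordinates with $Q_n\neq0$. On $Q=0$, the function $f=t_n$ satisfies $f^q-f=\sum_{j<n}f_j(t_j^q-t_j)$. A Hasse derivative $D^{(\beta)}$ with $2\leq|\beta|\leq\nu$ gives
\[
(|\beta|-1)D^{(\beta)}f=\sum_{j<n}(D^{(\beta)}f_j)(t_j^q-t_j).
\]
The function $Q_n^{2|\beta|-1}D^{(\beta)}f$ is a polynomial of degree at most $2\nu e$. So Lemma \ref{Count}(2) shows that $D^{(\beta)}f=0$ if $|\beta|\not\equiv1\pmod p$. Otherwise some $\beta_j$ is prime to $p$, and $\beta_jD^{(\beta)}f$ is a derivative of a Hasse derivative of order $|\beta|-1$, so it vanishes too. Hence tangent lines at smooth points meet $Q=0$ with multiplicity larger than $\nu$.

Now consider a block of $W$. After a shift, it is block $0$. For a constant alternating matrix $B$ and $j\leq\nu$, let $G_j$ be the coefficient of $\tau^j$ in $W(X_0+\tau B\nabla_0W,\dots)$. Then $\|G_j\|\leq\kappa$. We have $W_{|\{0\}}=QU$ and $a_0\geq1/\eps>\nu$. At a rational zero of $Q$, either $\nabla_0W=0$, or the point is smooth and $B\nabla_0W$ is a tangent vector. In both cases $G_j$ vanishes there. So $W$ divides $G_j$.

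Thus a variable $t_u$ of the block, as a function of the other variables of the block, has vanishing Hasse derivatives of orders $2,\dots,\nu$. The coefficients of its tangent hyperplane are then killed by the Hasse derivatives of all orders $p^j<r_0$. So they lie in $K_0$, for $r=r_0$.
\end{proof}

\begin{lemma}\label{Multilinear}
Let $r\geq8$ and suppose that all blocks are $r$-flat. Then $M(t)=0$ for a non-zero multilinear $M\in K^r[T]$. This polynomial is absolutely irreducible, and it divides every polynomial over $K^r$ that vanishes at $t$ and has degree less than $r/2$ in each variable.
\end{lemma}
\begin{proof}
Call $U$ \emph{linear} if a non-zero multi-affine polynomial over $K_U$ in the variables of $U$ vanishes at $t$. By \eqref{Basis}, such a polynomial involves every variable of $U$, and so it is absolutely irreducible. Eliminating one variable and using \eqref{Basis} again gives the stated divisibility property over $K_U$.

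Let $f(\tau)\in K[\tau]/(\tau^r)$ be the Taylor expansion of $f=t_u$ with respect to $t_v$. We have $K\otimes_{K_{\{u,v\}}}K=K[\tau]/(\tau^r)$, and linear dependence is not affected by field extension. So $\{u,v\}$ is linear if and only if $f(\tau)$ is fractional linear in $\tau$. Pairs within a block are linear by assumption.

\medskip
\underline{Step 1: if $u$ and $v$ lie in adjacent blocks $i$ and $j$, then $\{u,v\}$ is linear.}

Let $\Delta$ and $\Delta'$ be the coefficient vectors of the linear equations of blocks $i$ and $j$, over $K_i$ and $K_j$. Differentiate the second equation over $K_{ij}$. The differentials of the variables satisfy only one linear relation. Hence $\Delta$ is proportional to a vector of polynomials of degree at most one in the variables of block $j$, with coefficients in $K_j$.

Solve the equation $\Delta$ for $T_u$, keeping the other variables $T'$ of block $i$ as indeterminates. This gives $g\in K_i(T')$. Let $g_m(b)$ be its $m$-th Taylor coefficient in a direction $b$ in block $j$. If $b\in K^n$ lies in the kernel of the linear form $\ell=\nabla_jW$, then the Taylor expansion along $b$ extends to $K$ and fixes $K_j$. In such a direction $g$ is fractional linear. So $\ell$ divides
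\[
\Pi=g_1g_{m+1}-g_2g_m\in K_i(T')[b],\qquad 2\leq m\leq r-3 .
\]
By adjacency, some Taylor expansion $K\to K[\sigma]/(\sigma^r)$ over $K_i$ moves the hyperplane $\ell=0$ to first order. It fixes $\Pi$, so $\Pi$ vanishes on the moving hyperplane modulo $\sigma^r$. Hence $\ell^r$ divides $\Pi$. Since $\deg\Pi<r$, we get $\Pi=0$.

Specialising, the Hasse derivatives of $f$ with respect to $t_v$ satisfy $f^{(m)}=f'c^{m-1}$ for $m\leq r-2$ and some $c\in K$. The rule $\partial f^{(m)}=(m+1)f^{(m+1)}$ gives $\partial c=c^2$, and then the same formula for $m=r-1$.

\medskip
\underline{Step 2: if $U$ and $\{u,v\}$ are linear, with $u\in U$, then so is $U\cup\{v\}$.}

Let $M_0+T_uM_1$ be the polynomial of $U$, and put $\mathbf m=(M_0,M_1)$. Let $\mathbf m(\tau)=\sum\mathbf m^{(j)}\tau^j$ be the Taylor expansion of its coefficients with respect to $t_v$. As $f(\tau)$ is fractional linear, at the point $t$ we have
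\begin{equation}\label{Pade}
\mathbf m(\tau)=(1+\lambda_1\tau+\lambda_2\tau^2+\cdots)\big(\mathbf m+\tau(\mathbf m^{(1)}-\lambda_1\mathbf m)\big),
\end{equation}
where $\lambda_j=\det(\mathbf m,\mathbf m^{(j+1)})/\det(\mathbf m,\mathbf m^{(1)})$ for $j\leq3$. After clearing denominators, the identities given by $\tau^2$ and $\tau^3$ have degree at most $5$ in each variable. By \eqref{Basis}, they hold identically.

View the $\lambda_j$ as rational functions on a product of projective lines, on which $\mathbf m$ vanishes along no divisor. By these two identities, a pole of $\lambda_1$ of order $d$ is a pole of $\lambda_2$ of order $2d$, and of $\lambda_3$ of order $3d$. This is impossible, as the common denominator has degree at most two in each variable. So $\lambda_1\in K_U$. Now \eqref{Pade} is a $K_U$-linear dependence between the multi-affine monomials of $U\cup\{v\}$ in $K\otimes_{K_{U\cup\{v\}}}K_U$. This proves Step 2.

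\medskip
Since the graph is connected, the set of all variables is linear. Let $M$ be its polynomial. Substituting $t$ outside block $i$ gives a multiple of the linear equation of that block. By \eqref{Basis}, $M$ contains no product of two variables from the same block.
\end{proof}

We scale $M$ so that one coefficient equals $1$. It does not depend on $r$, and $\nabla M(t)$ is a non-zero multiple of $\nabla W(t)$. Next, we recover $M$ from ordinary derivatives.

\begin{lemma}\label{Recover}
In some field, let $t_w$ be elements indexed by the variables, and let $\partial_w$, $w\neq u$, be commuting derivations dual to the $t_w$, $w\neq u$. Let $M$ be multilinear, with coefficients killed by these derivations. Suppose that $M(t)=0$, that all $M_w(t)$ are non-zero, and that the graph of $M$ at $t$ is connected. Give weight $1$ to each $t_w$ and weight $j$ to the derivatives of order $j\geq1$ of $f=t_u$. Then the coefficient vector of $M$ is proportional to a non-zero vector of integer polynomials of weight $O(s^2)$ in these elements.
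\end{lemma}
\begin{proof}
Put $\vartheta_w=\partial_w\log M_u(t)$. This is zero if $w$ lies in the block of $u$. For $w,w'$ in one other block, differentiating $M(t)=0$ twice gives
\[
f_{ww'}+\vartheta_wf_{w'}+\vartheta_{w'}f_w=0 .
\]
For $c$ in the block of $u$ we have $\partial_c\vartheta_w=0$, so that
\[
f_{cww'}+\vartheta_wf_{cw'}+\vartheta_{w'}f_{cw}=0 .
\]
If the two blocks are adjacent, these equations are independent for some $c,w,w'$. They determine $\vartheta_w$, and the first equation then determines $\vartheta$ on the whole block. The formulas have bounded weight and a common denominator.

The same applies along every edge of a spanning tree, with a fixed variable $u_i$ of a block $i$ in the role of $u$. We have $M_{u_i}(t)=-f_{u_i}M_u(t)$. Moreover, every $\partial_w$ is a combination of at most $s$ derivations belonging to edges, with coefficients $\pm f_w/f_{u_i}$ or $\pm f_w$ or $1$. Hence all $\vartheta_w$ are fractions of weight $O(s)$ with a common denominator.

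The Taylor coefficients of $M/M_u(t)$ at $t$ are obtained by applying at most $s$ operators $\partial_w+\vartheta_w$ to $1$ and to $-f$. The lemma follows.
\end{proof}

For variables $u\neq v$, we regard $K$ as a function field in one variable over $\KK(t_w:w\neq u,v)$. Let $\hgt_{uv}$ be the projective height of a vector over this function field, and put $\hgt_{uv}(g)=\hgt_{uv}(1,g)$ for $g\in K$. Thus $\hgt_{uv}(t_u)=k_v$. The height of a polynomial is that of its coefficient vector. In one variable, it bounds the height of each root. The value $\hgt_{uv}(M)$ is an intersection number, so it is the same for all general choices of coordinates.

Let $\varphi$ be the point whose block $i^+$ equals $x_i^{a_i}$, for every $i\in I$.

\begin{lemma}\label{Frobenius}
\leavevmode
\begin{enumerate}
\item $\hgt_{uv}(M)=O(s^2k_uk_v)$ for all $u\neq v$, and $M(\varphi)=0$.
\item $k_j/a_j\leq\big(1+O(s^2k_j/a_j)\big)k_i/a_i$ for all $i,j\in I$. In particular, $k_i/a_i\geq\eps/2$.
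\end{enumerate}
Let $\widetilde M\in K[T]$ be multilinear and linearly independent of $M$, with $\widetilde M(\varphi)=0$.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\hgt_{uv}(\widetilde M)\geq k_uk_v/(2\eps)$ for some $u\neq v$.
\item If $\nabla_{j^+}M(\varphi)$ and $\nabla_{j^+}\widetilde M(\varphi)$ are independent, then $\hgt_{uv}(\widetilde M)\geq a_jk_j-O(s^2k_j^2)$ for some $u\neq v$ in block $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By implicit differentiation and Lemma \ref{Recover}, the coefficients of $M$ are quotients $G_\alpha/G$ of forms of degree $O(s^2k_i)$ in block $i$. This gives the bound on the height.

Since $r_0\leq a_i$ for all $i$, we have $M(\varphi)=E^{r_0}$ for some $E$. In homogeneous coordinates, $GE$ is integral over $\KK[X]/(W)$. By Lemma \ref{Conductor}, $W_uGE$ is represented by a form $\Gamma$, and $\|\Gamma\|\leq O(s^2\eps)+2/r_0\leq\kappa$. The points $(x^{p^i})_{i\in I}$ with $x$ rational are fixed by the map defining $\varphi$. As $M(t)=0$, it follows that $\Gamma$ is a relation. So $W$ divides $\Gamma$, and $M(\varphi)=0$.

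Put $\psi=(t_u^{a_u})_u$. After shifting the blocks and making a constant linear substitution, $M$ and $\widetilde M$ become polynomials $P$ and $\widetilde P$ of the same heights that vanish at $\psi$. Call a non-zero multi-affine polynomial \emph{low} if it vanishes at $\psi$ and its height is less than $\hgt_{uv}(\psi_u)=a_uk_v$ for all $u\neq v$. Then $P$ is low.

We claim that no first derivative of a low polynomial $H$ vanishes at $\psi$. Let $J$ be a minimal set of variables with $\partial_JH(\psi)\neq0$. If $J$ contains distinct variables $u,v$, then $\partial_{J\setminus\{u\}}H$ gives a linear equation for $\psi_u$ that does not involve $\psi_v$. This contradicts the height bound. So $J=\{u\}$. For any $v\neq u$, substitute $\psi$ for the variables other than $T_u,T_v$. If the resulting polynomial had a vanishing $T_v$-derivative at $\psi$, it would be divisible by $T_u-\psi_u$. This is the same contradiction, and the claim follows.

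Hence $P$ expresses $\psi_u$ as a non-degenerate fractional linear function of $\psi_v$. So $a_uk_v\leq a_vk_u+\hgt_{uv}(M)$, which is part 2.

Suppose that part 3 fails. Then $\hgt_{uv}(P)+\hgt_{uv}(\widetilde P)<a_uk_v$ for all $u\neq v$. The restrictions of $P$ and $\widetilde P$ to the variables $T_u,T_v$ must be proportional, for otherwise $\psi_u$ is a root of their resultant. So $c=\widetilde P_u(\psi)/P_u(\psi)$ does not depend on $u$, and $\widetilde P-cP$ has height at most $\hgt_{uv}(P)+\hgt_{uv}(\widetilde P)$. This is a low polynomial with vanishing gradient at $\psi$, a contradiction.

In part 4, the restrictions of $P$ and $\widetilde P$ to two suitable variables of block $j$ are independent linear equations for $(\psi_u,\psi_v)$. Cramer's rule gives $a_jk_j\leq\hgt_{uv}(M)+\hgt_{uv}(\widetilde M)$.
\end{proof}

\subsubsection{Splitting the blocks}

\begin{proposition}\label{Step}
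Let $W$ be a good $I$-relation that is not multilinear, with $\eps=\eps(W)\leq2\gamma/h^6$. Then there is a good $I'$-relation $R$ with $I'\supsetneq I$ and $\eps(R)\leq\big(1+O(h^4\eps)\big)\eps$.
\end{proposition}

The proof takes up the next six lemmata. If all blocks were $r$-flat for every $r$, then $M$ would have constant coefficients and $W$ would be multilinear. So let $r=p^\rho\geq r_0$ be the largest value for which all blocks are $r$-flat, and let $l$ be a block that is not $pr$-flat.

Tangent lines in an $r$-flat block $i$ meet $W=0$ with multiplicity at least $r$. If $r>k_i$, they are contained in $W=0$, and the block is flat for all powers of $p$. Hence $r\leq k_l<a_l$. Furthermore,
\[
r\leq a:=\min_{i\in I}a_i .
\]
Indeed, take $u$ outside block $l$ and $v$ in block $l$. By the proof of Lemma \ref{Frobenius}, $t_u^{a_u}$ is a fractional linear function of $t_v^{a_v}\in K^r$ over $K_{\{u,v\}}$. By \eqref{Basis}, $a_u\geq r$.

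Put $I'=I\cup(I+\rho)$, which is larger than $I$. It has an \emph{old} block $Y_i$ of width $r$ for each $i\in I$, and a \emph{new} block $Z_i$ of width $a_i/r$ whenever $a_i>r$. Contraction to $I$ is the substitution $Y=T$, $Z=T^r$.

Put $z=t^r$. This is the generic point of a hypersurface $W^*(Z)=0$ with function field $K^r$ and gradient $\omega_w=W_w(t)^r$. Let $y$ be the generic point of the hypersurface $\mathcal Y:M(Y)=0$ over $K^r$. Let $\Sigma$ be the variety of codimension two with generic point $(y,z)$. For any $Y$-variable $y_1$ and any $u$, the variables other than $y_1,z_u$ are a separating transcendence basis of $\KK(\Sigma)$, over which this field has degree $k_u$.

Let $\hgt'_{uv}$ be the height in $\KK(\Sigma)$ over the field generated by the variables other than $y_1,z_u,z_v$. On vectors over $K^r$ it equals $\hgt_{uv}/r$.

For $w,w'$ in block $l$, consider the derivation $\partial=\omega_{w'}\partial/\partial z_w-\omega_w\partial/\partial z_{w'}$ of $K^r$, and put $\widetilde M=\partial M$. It kills the coordinates of $\varphi$, so $\widetilde M(\varphi)=0$. As block $l$ is not $pr$-flat, we can choose $w,w'$ with $\widetilde M\neq0$. By our scaling, $\widetilde M$ is then independent of $M$.

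Let $C_0$ be a large absolute constant. We construct $R$ in two ways, depending on the size of $a/r$.

\begin{lemma}\label{Narrow}
Suppose that $a\leq C_0s^2r$, and let $o$ be a block of width $a$. Then an irreducible polynomial $R(Y,Z)$ vanishes on $\Sigma$, has degree at most $k_o$ in each $Y_i$ and at most $2k_i/r$ in $Z_i$, and does not involve $Z_o$.
\end{lemma}
\begin{proof}
We have $k_o\leq\eps a\leq r/(8s^2)$. Let $t'$ be the variables outside block $o$ and put $E=\KK(t')$. The tangent hyperplane $M(T_o,t')=0$ is a component of $W(T_o,t')=0$. Let $L$ be its field of definition over $E$. Then $K/L$ is purely transcendental, and $L/E$ is separable of degree $k_o$. An automorphism of $K/L$ takes $M$ to a polynomial that defines the same hyperplane, and so vanishes at $t$. By uniqueness it fixes $M$. Hence $M$ has coefficients in $L\cap K^r=L^r$.

Let $\mathcal N(Y,Z)$ be the norm of $M(Y)$ from $L^r$ to $E^r$, scaled so that its coefficients are coprime polynomials in $Z$. It vanishes on $\Sigma$, has degree $k_o$ in each $Y_i$, and satisfies
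\[
\mathcal N(T,T^r)=W(T)\,U(T')
\]
for some polynomial $U\neq0$. Let $d_v=\deg_{Z_v}\mathcal N$. As $k_o<r$, we have $rd_v\leq k_v+\deg_vU$. We will show that $\deg_vU\leq2s^2k_od_v$. Then $d_v\leq2k_v/r$ for a general variable $v$, and a factor of $\mathcal N$ is as required.

Let $D$ be an irreducible factor of $U$. Its multiplicity is at most $sk_o$. Otherwise, taking Hasse derivatives of order at most $sk_o<r$ shows that $D$ divides all coefficients of $\mathcal N(Y,T^r)$.

By Gauss's lemma, there is a place $\mathfrak p$ of $L$ above $D$ where the non-zero reduction $\overline M$ of $M$ satisfies $\overline M(T_o,t')=0$. The residue extension has inseparable degree at most $k_o$. So the coefficients of $\overline M$ are $r'$-th powers in a separable extension of the function field of $D$, for some power $r'\geq8$ of $p$. As in Lemma \ref{Multilinear}, all multi-affine polynomials with such coefficients that vanish at $t'$ are multiples of a single one. Hence $\overline M$ has a factor that involves some block $j$, but not block $o$.

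Fix variables $u$ in block $o$ and $u_j$ in block $j$. Then $MM_{uu_j}-M_uM_{u_j}$ vanishes at $\mathfrak p$. It is not zero, since $M$ is irreducible. A non-zero coefficient of it is quadratic in the coefficients of $M$ and is an $r$-th power. Now view $L$ as a function field in $t_v$ over the field of the other variables of $t'$. There $M$ has height $rd_v$, so for each $j$ the places $\mathfrak p$ have total degree at most $2d_v$. Thus $\sum_D\deg_vD\leq2sd_v$, as needed.
\end{proof}

\begin{lemma}\label{Wide}
Suppose that $a>C_0s^2r$. Put $\mu=\max_{u\neq v}\hgt'_{uv}(M)/(k_uk_v)$. Then there are an irreducible polynomial $R(Y,Z)$ vanishing on $\Sigma$ and a number $\Lambda=O\big(s^2\min\{1/r,\eps r\mu\}\big)$ such that $\deg_{Y_i}R\leq\Lambda/\mu$ and $\deg_{Z_i}R\leq\Lambda k_i$ for all $i$.
\end{lemma}
\begin{proof}
We have $\mu>0$, because $\partial M\neq0$. With a small absolute constant $c_0$, put
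\[
\beta=\frac{c_0}{s^2}\max\Big\{\frac1{\eps r},\,r\mu\Big\},\qquad\eta=\frac{\mu}{\beta^2}=O(s^4\eps).
\]
Give the weight $A=\beta/\mu$ to each $Y$-variable, and the weight $A=\beta k_u$ to $Z_u$. All weights are at least $13$, by the choice of $C_0$ and $\kappa_0$. If the first term in the maximum is the larger, choose $u,v$ as in Lemma \ref{Frobenius}(3). Otherwise, choose $u,v$ attaining $\mu$.

We claim that the ideal of $\Sigma$ is not generated, at its generic point, by two polynomials whose degrees in $Y_1,Z_u,Z_v$ are bounded by the weights. Suppose that it is. Then their Jacobian with respect to $Y_1,Z_u$ is non-zero on $\Sigma$. By implicit differentiation, the derivatives of order $j$ of $y_1$ and $z_u$ are polynomials of degrees $O(jA)$ in these three variables, divided by the $2j$-th power of the Jacobian.

Apply Lemma \ref{Recover} to $M$ at $y$, and also at $z$ to the polynomial $M^*$ whose coefficients are the $r$-th powers of those of $M$. Then $M$, $\widetilde M$ and $M^*$ are proportional to vectors of polynomials of degrees $O(s^2A)$. As $\hgt'_{uv}(y_1)\leq\mu k_uk_v$, we get
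\[
\tfrac1r\hgt_{uv}(\widetilde M)=O(s^2\beta k_uk_v),\qquad r\hgt'_{uv}(M)=\hgt'_{uv}(M^*)=O(s^2\beta k_uk_v).
\]
For small $c_0$, one of these contradicts the choice of $u,v$. This proves the claim.

Add to $Y_1,Z_u,Z_v$ a fourth variable, in a general direction in any block, and let $F$ be the field of the remaining variables. The degrees $\delta$ in Lemma \ref{Dichotomy} are $0$ for two $Y$-variables, at most $k_w$ for a $Y$-variable and $Z_w$, and at most $\mu k_wk_{w'}$ for $Z_w$ and $Z_{w'}$. Each is at most $\eta$ times the product of the two weights. By the claim, Lemma \ref{Dichotomy} gives an irreducible polynomial that vanishes on $\Sigma$ and has degrees $O(\eta A)$ in the four directions.

This polynomial does not depend on the fourth direction. Indeed, if two of them were coprime, B\'ezout's theorem in $Y_1,Z_u$ would give $k_u=O(\eta^2\beta^2k_u/\mu)=O(\eta k_u)$. So it has degree $O(\eta A)$ in every block. This is the lemma, with $\Lambda=O(\mu/\beta)$.
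\end{proof}

In both cases $R$ involves only blocks of $I'$, and
\begin{equation}\label{Rough}
\deg_{Y_i}R=O(s^2\eps r),\qquad\deg_{Z_i}R=O(s^2k_i/r).
\end{equation}
Write $R(Y,z)=M(Y)B(Y)$. Applying $\partial$ gives
\begin{equation}\label{Derived}
\omega_{w'}R_{Z_w}-\omega_wR_{Z_{w'}}=B\widetilde M\quad\text{on }\mathcal Y .
\end{equation}

\begin{lemma}
The homogenisation of $R$ is a forced $I'$-relation.
\end{lemma}
\begin{proof}
It is a relation, because $R(t,t^r)=0$. By \eqref{Rough}, $\eps(R)=O(s^2\eps)\leq\kappa^2/20$. Let $G$ be an $I'$-relation with $\|G\|\leq\kappa$. Its contraction is divisible by $W$, so $G(Y,z)$ vanishes at $Y=t$. By Lemma \ref{Multilinear}, it is divisible by $M$. So $G$ vanishes on $\Sigma$. If $R\nmid G$, then B\'ezout's theorem in $Y_1$ and a variable of $Z_l$ gives
\[
k_l\leq O(s^2\eps r)\cdot\kappa a_l/r+\kappa r\cdot O(s^2k_l/r)=O(\kappa_0k_l),
\]
a contradiction.
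\end{proof}

\begin{lemma}\label{Gradients}
If $r=a$, then Proposition \ref{Step} holds. If $r<a$, then we are in the case of Lemma \ref{Wide}, and $R$ has a non-zero gradient in every block.
\end{lemma}
\begin{proof}
Being irreducible, $R$ has a non-zero gradient in some block. Lemma \ref{Persist} applies both to $I$ and to $I+\rho$. If $r=a$, these two sets intersect, so $R$ is good. By Lemma \ref{Narrow}, its old blocks have degree at most $\eps r$. Lemma \ref{Frobenius}(2), applied to $R$, gives the bound on $\eps(R)$.

Let $r<a$, so that $I+\rho$ is the set of new blocks. A non-zero derivative of $R$ is not a relation, so it is non-zero on $\Sigma$. If $\nabla_YR\neq0$, then $B\neq0$ on $\mathcal Y$, and \eqref{Derived} shows that $\nabla_ZR\neq0$. So in any case $\nabla_ZR\neq0$, and every new block has a non-zero gradient. This excludes the case of Lemma \ref{Narrow}.

Suppose that $\nabla_YR=0$. Then $R$ is a polynomial in $Y^p$ and $Z$, and $\nabla_ZR$ is proportional to $\omega$ on $\Sigma$. So the derivatives of $z_u$ can be computed by implicit differentiation of $R$, with $y^p$ as constants. Lemma \ref{Recover}, applied to $M^*$ at $z$, gives $r\hgt'_{uv}(M)=O(s^2\Lambda k_uk_v)$ for all $u\neq v$. Hence $r\mu=O(s^4\eps r\mu)$, a contradiction.
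\end{proof}

From here on, assume that $r<a$.

\begin{lemma}\label{Edge}
The relation $R$ is good. Moreover, we can choose $w,w'$ and a block $j$ such that $\nabla_{j^+}M(\varphi)$ and $\nabla_{j^+}\widetilde M(\varphi)$ are independent.
\end{lemma}
\begin{proof}
The point $(\varphi,z)$ specialises to $(x^{p^i})_{i\in I'}$ for every rational zero $x$ of $Q$. Hence a form $G$ with $\|G\|\leq\kappa$ and $R\nmid G$ is non-zero at $(\varphi,z)$. We apply this to derivatives and edge minors of $R$. It follows that $B(\varphi)\neq0$, that $\mathcal Y$ is smooth at $\varphi$, and, by Lemma \ref{Persist}, that the graph of $M$ at $\varphi$ is connected.

Consider the vector fields on $\mathcal Y$ that move only one block. The bracket of two such fields, for blocks $i$ and $i'$, moves only these two blocks. Its pairing with $\nabla_iM$ is the mixed Hessian, up to sign. Since the graph is connected, these fields and their brackets span the tangent spaces of $\mathcal Y$ near $\varphi$.

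Suppose that $Z_l$ is adjacent to no old block. Then these fields kill all ratios of derivatives of $R$ in the block $Z_l$. By \eqref{Derived}, they kill the product of $\widetilde M$ and a unit at $\varphi$. Let $D$ be the reduced divisor of $\widetilde M$ on $\mathcal Y$, over an algebraic closure. It passes through $\varphi$. Take a line of $\mathcal Y$ that moves only one block and passes through a point of $D$ near $\varphi$. On this line $\widetilde M$ has degree at most one and a double zero, so the line lies in $D$. Thus all our fields, and their brackets, are tangent to $D$. This is impossible.

So $Z_l$ is adjacent to an old block $j^+$, and $R$ is good by Lemma \ref{Persist}. Choose $w,w'$ from an edge minor that is non-zero at $(\varphi,z)$. At this point $(R_{Z_w}:R_{Z_{w'}})=(\omega_w:\omega_{w'})$, by \eqref{Derived}. So the left side of \eqref{Derived} has a non-zero derivative at $\varphi$ in a direction in $\ker\nabla_{j^+}M$. Hence so does $\widetilde M$.
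\end{proof}

It remains to remove the factor $O(s^2)$ from \eqref{Rough}.

\begin{lemma}\label{Sharp}
The degree $k'$ of $R$ in an old block satisfies $k'\leq\big(1+O(s^4\eps)\big)\eps r$.
\end{lemma}
\begin{proof}
Choose $Y_1$ generally in this block, so that $\deg_{Y_1}R=k'$ and $R_{Y_1}\neq0$ on $\Sigma$. Take $w,w',j$ from Lemma \ref{Edge} and $u,v$ from Lemma \ref{Frobenius}(4). By Lemma \ref{Wide}, a vector of polynomials whose degrees are at most $m$ times those of $R$ has height $\hgt'_{uv}=O(m\Lambda k_j^2)=O(ms^2k_j^2/r)$.

By Lemma \ref{Recover} and implicit differentiation of $R$, the polynomial $M$ is proportional to such a vector with $m=O(s^2)$. So $\widetilde M$ is proportional to $\omega_{w'}G'-\omega_wG''$, with two such vectors $G',G''$. Therefore
\begin{equation}\label{Conormal}
\hgt'_{uv}(\omega_w,\omega_{w'})\geq\frac{a_jk_j}{r}-O\Big(\frac{s^4k_j^2}{r}\Big).
\end{equation}

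Let $F$ be the field of the variables other than $Y_1,Z_u,Z_v$. Let $V_d$ be the $F$-space of polynomials of degree less than $k'$ in $Y_1$ and total degree at most $d$ in $Z_u,Z_v$. It has dimension $k'\binom{d+2}{2}$ and embeds in the function field of $R=0$. We filter it by the order of vanishing along the divisor $\Sigma$, for which $W^*$ is a uniformiser.

Let $G=g\,(W^*)^m\in V_d$, with $g$ regular along $\Sigma$. On $R=0$, take the $m$-th Hasse derivatives of $G$ with respect to $Z_w$ and $Z_{w'}$, with $Y_1$ as the dependent variable. On $\Sigma$ they equal $g\omega_w^m$ and $g\omega_{w'}^m$. After multiplication by $R_{Y_1}^{2m}$, they become polynomials over $F$ whose degrees exceed the bounds of $V_d$ by at most $2m$ times the degrees of $R$. By \eqref{Conormal}, the restriction of $g$ to $\Sigma$ lies in a fixed Riemann--Roch space of degree at most $dk_j-mH+C$. Here $C$ does not depend on $d$ and $m$, and
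\[
H=\big(1-O(s^4\eps)\big)\frac{a_jk_j}{r}.
\]
Summing over $m$ and letting $d$ tend to infinity gives $k'/2\leq k_j^2/(2H)$, as required.
\end{proof}

Lemma \ref{Sharp} and Lemma \ref{Frobenius}(2), applied to $R$, complete the proof of Proposition \ref{Step}. We can now prove Theorem \ref{Geometric}, and with it Theorem \ref{Main}.

\begin{proof}[Proof of Theorem \ref{Geometric}]
Start from the good $\{0\}$-relation $Q$, with $\eps(Q)=e/q$, and apply Proposition \ref{Step} repeatedly. There are fewer than $h$ steps, so at every stage
\[
\eps\leq\big(1+O(h^5e/q)\big)\frac eq\leq\frac{2\gamma}{h^6}.
\]
We end with a multilinear good $I$-relation $W$, with $0\in I$. The widths are powers of $p$, so by Lemma \ref{Frobenius}(2) they are all equal, say to $r$. Thus $q=r^m$ and $\eps(W)=1/r$.

Put $N(X)=W(X,X^r,\dots,X^{r^{m-1}})$. This is a non-zero $\{0\}$-relation, so $Q$ divides $N$. Its degree is $\frac{q-1}{r-1}\leq\big(1+O(h^5e/q)\big)e$.

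Finally, $M$ is now a multiple of $W$, so $W(\varphi)=0$. The substitution $X_{i^+}\mapsto X_i^r$ turns $W$ into the $r$-th power of a multilinear form. That form is divisible by $W$, so it is a scalar multiple of $W$. Hence there is a constant $\lambda\neq0$ with $N(x)=\lambda N(x)^r$ for all $x\in\FF_q^{n+1}$. After scaling $N$, we have $\lambda=1$. So $N$ takes its values in $\FF_r$, and it is a generalised Hermitian form.
\end{proof}

\appendix

\section{Further details to Lemma \ref{Wide}}

The following comparison of Hilbert functions follows the interpolation arguments of Chardin and Philippon \cite{cp}.

\begin{lemma}\label{Dichotomy}
Let $F$ be an infinite field, and let $\mathfrak p\subset F[T_1,\dots,T_4]$ be a prime ideal of height two whose function field is separable over $F$. Let $\delta_{ij}$ be the degree of this field over the subfield generated by $F$ and the two variables other than $T_i,T_j$, or $0$ if that degree is infinite. Suppose that $\delta_{ij}\leq\eta A_iA_j$ for all $i\neq j$, where all $A_i\geq13$ and $\eta$ is less than a small absolute constant. Then one of the following holds.
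\begin{enumerate}
\item $\mathfrak p$ contains a non-zero polynomial of degree $O(\eta A_i)$ in each $T_i$.
\item In the local ring at $\mathfrak p$, the ideal $\mathfrak p$ is generated by two polynomials of degree at most $A_i$ in each $T_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b_i=\lfloor A_i/13\rfloor$, and embed $(\mathbb P^1)^4$ by the forms of multidegree $b$. The surface $S$ defined by $\mathfrak p$ then has degree $\delta=O(\eta\prod b_i)$. Let $J_d$ be the space of forms of multidegree $db$ vanishing on $S$. By Lemma \ref{Chardin}, $J_1$ has codimension at most $3\delta$.

Suppose that the greatest common divisor $G$ of $J_1$ is not constant. Then $G$ vanishes on $S$, for otherwise we could replace it by any form of the same multidegree without leaving $J_1$. The inequality $\prod(b_i+1)-3\delta\leq\prod(b_i+1-\deg_iG)$ gives the first alternative.

Otherwise, $J_1$ contains two coprime forms. Let $S'$ be the $\mathfrak p$-primary scheme defined by $J_{13}$ at the generic point of $S$, and let $\ell$ be its multiplicity. By construction, $S'$ and $S$ have the same Hilbert function in degree $13$. By Lemma \ref{Chardin}, this value is at most $105\delta$.

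Two general hyperplanes cut $S'$ in a finite scheme of length $\ell\delta$. It lies in a complete intersection of four forms of multidegree $b$. By the Koszul complex, it imposes independent conditions in multidegree $db$ for every $d\geq4$. Summing twice, the Hilbert function of $S'$ in degree $13$ is at least $55\ell\delta$. So $\ell=1$, which gives the second alternative.
\end{proof}

\end{document}
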